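\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Conventions}

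\begin{document}

\title[Oligomorphic groups via two actions on cosets]{Automorphisms and
isomorphisms of oligomorphic groups, via two actions on cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Nies and Paolini on
oligomorphic groups.

1. For such a group $G$, the inner automorphisms form a closed subgroup of
$\Aut(G)$, the normaliser of $G$ in $\Sym(\omega)$ is profinite modulo $G$,
and $\Out(G)$ is totally disconnected and locally compact.

2. Isomorphism is smooth for the groups without algebraicity, and for those
with finitely many conjugacy classes of essential subgroups. For these groups
$\Out(G)$ is profinite and $\Aut(G)$ has an oligomorphic copy.

The proofs compare the translation action and the conjugation action of $G$ on
one set of cosets. They need no groupoids, imaginaries or interpretations.
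\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent{\it Background.} In this paper an \emph{oligomorphic group} is a
closed subgroup $G$ of $\Sym(\omega)$ with finitely many orbits on each
$\omega^n$. These are the automorphism groups of the $\aleph_0$-categorical
structures on $\omega$, and as a topological group $G$ determines its structure
up to bi-interpretability~\cite{AZ}. The oligomorphic groups form a standard
Borel space. Isomorphism on a Borel class of them is \emph{smooth} if some Borel
map into $2^\omega$ is a complete invariant for it. Nies, Schlicht and
Tent~\cite{NST} proved that isomorphism of oligomorphic groups is essentially
countable, and left open whether it is smooth.

\medskip

\noindent{\it Results.} We reprove the following two theorems. The first
concerns the group $\Aut(G)$ of continuous automorphisms of $G$, topologised by
pointwise convergence on the cosets of open subgroups, and its quotient
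$\Out(G)=\Aut(G)/\Inn(G)$.

\begin{theorem}[{Nies and Paolini \cite[Thm.~1.1]{NP}}]\label{th:A}
For every oligomorphic group $G$:
\begin{enumerate}[(a)]
\item the subgroup $\Inn(G)$ of $\Aut(G)$ is closed;
\item the quotient $\cN_G/G$ is profinite, where $\cN_G$ is the normaliser of
$G$ in $\Sym(\omega)$;
\item $\Out(G)$ is a totally disconnected, locally compact Polish group.
\end{enumerate}
\end{theorem}

The second concerns two classes, whose definitions are recalled in
Section~\ref{s:classes}.

\begin{theorem}[{Nies and Paolini \cite[Thm.~1.2]{NP}}]\label{th:B}
Let $\cV$ consist either of the oligomorphic groups without algebraicity, or of
those whose essential subgroups form a finite, nonempty set of conjugacy
classes. Then:
\begin{enumerate}[(a)]
\item $\cV$ is Borel, and topological isomorphism on $\cV$ is smooth;
\item for each $G\in\cV$, the group $\Out(G)$ is profinite and $\Aut(G)$ is
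topologically isomorphic to an oligomorphic group.
\end{enumerate}
\end{theorem}

The word ``nonempty'' is implicit in \cite{NP}; see Remark~\ref{rem:nonempty}.

Here is the method. Take finitely many conjugacy classes of open subgroups that
together generate the topology of $G$, and let $\Omega$ be the set of their
cosets. The action of $G$ on $\Omega$ by \emph{conjugation} is oligomorphic.
This yields Theorems~\ref{th:A}(c) and~\ref{th:B}(b) by a single argument. The
action by \emph{translation} is a copy of $G$ as a closed permutation group, so
$G$ can be read off from the orbit equivalence relations of that action.
Conjugation preserves these relations, so they form an $\aleph_0$-categorical
structure. Its theory is the invariant for Theorem~\ref{th:B}(a).

\medskip

\noindent{\it Discussion.} In \cite{NP} the three parts of Theorem~\ref{th:A}
are proved, respectively, with a tree of pairs of cosets in the meet groupoid,
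with an inverse system and the compactness theorem, and with a representation
of cosets by pairs of imaginaries. Nies and Schlicht~\cite{NS} gave another
proof of (c), which identifies $\Out(G)$ with a group of self-interpretations
of a theory. For Theorem~\ref{th:B}, \cite{NP} equips $\Omega$ with a groupoid
product and intersection predicates, and rebuilds group isomorphisms from
isomorphisms of these structures. The case without algebraicity also relies on
\cite{AZ} and on two lemmas of Rubin~\cite{Rubin}. Below, (a) is a subsequence
argument, (b) takes a few lines, and the rebuilding step disappears. The only
outside results used for the two theorems are the textbook ones in
Fact~\ref{fact}.

Several ideas are borrowed. From \cite{NP} we keep the use of finitely many
conjugacy classes, the set $\Omega$, the oligomorphy of conjugation on it, the
finiteness of $N_G(U)/U$, and the action of a normaliser on the sets of
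$n$-orbits. Translation on the cosets of an invariant family of subgroups is
used by Kechris, Nies and Tent \cite[Thm.~3.1]{KNT}, and its interplay with
$\Aut(G)$ in \cite[Thm.~2.1]{NS}. Smoothness of \emph{conjugacy} of
oligomorphic groups by means of orbit equivalence relations goes back to
\cite{NST}; Feller and Pinsker \cite[Thm.~7]{FP} extend it to monoids and
clones. Proposition~\ref{prop:rubin} is due to Rubin~\cite{Rubin}, and we
include a direct proof. What we add is the shorter arguments, and in particular
the joint use of the two actions in Proposition~\ref{prop:invariant}.

\medskip

\noindent\emph{Structure of the paper.} Theorem~\ref{th:A}(a) is proved in
Section~\ref{s:RP}, for all Roelcke precompact groups, and the other two parts
in Section~\ref{s:perm}. Section~\ref{s:criterion} gives a criterion for the
conclusions of Theorem~\ref{th:B}, which Section~\ref{s:classes} checks for the
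two classes.

\begin{convention}
Isomorphisms of topological groups are homeomorphisms. We write $G_x$ for the
stabiliser of a point or tuple, and $G_{(S)}$ for the pointwise stabiliser of a
set. An \emph{open coset} is a left coset of an open subgroup. A family of open
subgroups is a \emph{subbasis} if its finite intersections form a neighbourhood
basis of~$1$.
\end{convention}

\begin{fact}\label{fact} We use the following standard results.
\begin{enumerate}[(i)]
\item A subgroup of a Polish group that is Polish in the induced topology is
closed. The quotient of a Polish group by a closed normal subgroup is Polish. A
continuous automorphism of a Polish group is a homeomorphism
\cite[Sections~2.2, 2.3]{Gao}.
\item (Ryll-Nardzewski) A countably infinite structure in a countable language
whose automorphism group is oligomorphic is isomorphic to every countable model
of its theory \cite[Thm.~7.3.1]{Hodges}.
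\item (Kuratowski and Ryll-Nardzewski) On the Effros Borel space of nonempty
closed subsets $C$ of a Polish space, there are Borel maps $C\mapsto g_j(C)$,
$j\in\omega$, whose values form a dense subset of $C$
\cite[Thm.~12.13]{Kechris}.
\end{enumerate}
\end{fact}

\section{Automorphisms of Roelcke precompact groups}\label{s:RP}

A closed subgroup $G$ of $\Sym(\omega)$ is \emph{Roelcke precompact} if
$U\backslash G/U$ is finite for every open subgroup $U$. Oligomorphic groups
have this property, since the double cosets of $G_{\bar a}$ correspond to the
orbits of $G$ on $(G\bar a)^2$.

Let $G$ be Roelcke precompact. A subgroup above an open subgroup $U$ is a union
of double cosets of $U$, so there are only finitely many such subgroups. Hence
the set $\cW$ of open cosets is countable. It is a basis for the topology of
$G$, so $\Aut(G)$ acts faithfully on it. We give $\Aut(G)$ the topology induced
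from $\Sym(\cW)$. The next lemma is known \cite[Section~2]{NS}; we prove it for
completeness.

\begin{lemma}\label{lem:polish}
$\Aut(G)$ is closed in $\Sym(\cW)$, and hence Polish.
\end{lemma}

\begin{proof}
Let $\Phi_n\in\Aut(G)$ converge to $\theta\in\Sym(\cW)$. Fix $g\in G$ and
$a\in\omega$. For large $n$, $\Phi_n^{-1}(G_a)$ is a fixed open subgroup $U$.
So $\Phi_n(g)G_a=\Phi_n(gU)$ is eventually constant, that is, $\Phi_n(g)(a)$ is.
The same holds for $g^{-1}$, so $\Phi(g)=\lim_n\Phi_n(g)$ exists in $G$. The map
$\Phi$ is a homomorphism, and $\Phi(A)\subseteq\theta(A)$ for $A\in\cW$ because
$\theta(A)$ is closed. In particular $\Phi$ is continuous. Likewise
$\Psi=\lim_n\Phi_n^{-1}$ satisfies $\Psi(A)\subseteq\theta^{-1}(A)$. Thus
$\Phi\Psi$ and $\Psi\Phi$ map each open coset into itself, so both are the
identity. Therefore $\Phi\in\Aut(G)$, and $\Phi$ induces $\theta$.
\end{proof}

Let $\iota(g)$ denote conjugation by $g$. The homomorphism
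$\iota\colon G\to\Aut(G)$ is continuous, because conjugation by an element of
$U\cap hUh^{-1}$ fixes the coset $hU$.

\begin{theorem}\label{th:closed}
If $G$ is Roelcke precompact, then $\Inn(G)$ is a closed subgroup of $\Aut(G)$.
\end{theorem}

\begin{proof}
Suppose $\iota(g_n)\to\Phi$. Fix $a\in\omega$ and put $U=G_a$. The sequence
$g_nUg_n^{-1}$ is eventually constant, so almost all $g_n$ lie in one left coset
of the normaliser $N_G(U)$. The index $[N_G(U):U]$ is finite, since each coset
of $U$ in $N_G(U)$ is a double coset. Hence $\{g_n(a):n\in\omega\}$ is finite.
As $\iota(g_n^{-1})\to\Phi^{-1}$, so is $\{g_n^{-1}(a):n\in\omega\}$. Pass to a
subsequence along which $g_n(a)$ and $g_n^{-1}(a)$ are eventually constant for
each $a$. It converges to some $g\in G$, and $\Phi=\iota(g)$.
\end{proof}

This proves Theorem~\ref{th:A}(a), and shows that $\Out(G)$ is Polish.

\section{Two lemmas on permutation groups, with applications}\label{s:perm}

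\subsection{Closed actions and profinite quotients}

\begin{lemma}\label{lem:action}
Let a Polish group $K$ act on a countable set $X$ with open stabilisers.
\begin{enumerate}[(i)]
\item If the stabilisers form a subbasis, then $K\to\Sym(X)$ is an isomorphism
onto a closed subgroup.
\item If $K$ is an oligomorphic group with finitely many orbits on $X$, then it
has finitely many orbits on each $X^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By hypothesis the map is injective and a homeomorphism onto its range. The
range is closed by Fact~\ref{fact}(i).

(ii) Each $K_x$ contains some $K_{\bar a}$, so $Kx$ is an equivariant image of
the orbit $K\bar a\subseteq\omega^m$. Hence $X^n$ is a finite union of
equivariant images of invariant subsets of finite powers of $\omega$.
\end{proof}

\begin{lemma}\label{lem:profinite}
Let $K\trianglelefteq L$ be closed subgroups of $\Sym(\omega)$. If $K$ is
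oligomorphic, then $L/K$ is profinite.
\end{lemma}

\begin{proof}
The Polish group $L/K$ acts on the finite set $O_n$ of $K$-orbits on $\omega^n$.
The stabiliser of $K\bar a$ is $KL_{\bar a}/K$, and these subgroups form a
neighbourhood basis of $1$. By Lemma~\ref{lem:action}(i) for
$X=\bigsqcup_nO_n$, the group $L/K$ is isomorphic to a closed subgroup of
$\prod_n\Sym(O_n)$.
\end{proof}

The normaliser of a closed subgroup is closed, so Theorem~\ref{th:A}(b) follows.

\subsection{Frames, and local compactness of $\Out(G)$}

From now on, $G$ and $H$ are oligomorphic groups.

\begin{definition}
A \emph{frame} for $G$ is a subbasis $\cP$ that is a union of finitely many
conjugacy classes of open subgroups. We put
\[
\Omega_{\cP}=\{gU: g\in G,\ U\in\cP\},\qquad
\Aut(G,\cP)=\{\Phi\in\Aut(G):\Phi(\cP)=\cP\}.
\]
\end{definition}

For example, $\{G_a:a\in\omega\}$ is a frame. The stabiliser of $gU$ under left
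translation is $gUg^{-1}$. So, by Lemma~\ref{lem:action}(i),
\begin{equation}\label{eq:translation}
\text{translation maps $G$ isomorphically onto a closed subgroup $\widehat G$
of $\Sym(\Omega_\cP)$.}
\end{equation}
In particular, the countable set $\Omega_\cP$ is infinite.

\begin{theorem}\label{th:frame}
Let $\cP$ be a frame for $G$, and let $L=\Aut(G,\cP)$.
\begin{enumerate}[(i)]
\item $L$ is an open subgroup of $\Aut(G)$ containing $\Inn(G)$.
\item The action of $L$ on $\Omega_\cP$ is an isomorphism onto a closed
oligomorphic subgroup of $\Sym(\Omega_\cP)$.
\item $L/\Inn(G)$ is profinite.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R$ be a finite set of representatives of the conjugacy classes in $\cP$.

(i) $L$ contains $\Inn(G)$, and every automorphism that fixes each member of $R$.

(ii) By (i), $L$ is Polish. Let $gW$ be any open coset. Choose
$U_1,\dots,U_n\in\cP$ with $V=\bigcap_iU_i\leq W$, and a finite set $F$ with
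$W=VFV$. Then
\[
gW=\bigcup_{f\in F}(gV)(fV),\qquad\text{and}\qquad
hV=\bigcap_i hU_i\quad\text{for each } h\in G.
\]
So an automorphism fixes $gW$ as soon as it fixes the finitely many cosets
$hU_i$ with $h\in F\cup\{g\}$. Thus the stabilisers of the points of
$\Omega_\cP$ form a subbasis for $L$, and Lemma~\ref{lem:action}(i) applies.

Now let $G$ act on $\Omega_\cP$ by conjugation. The stabilisers are open because
$\iota$ is continuous. Each point is conjugate to some $gU$ with $U\in R$. For
$u\in U$ we have $u(gU)u^{-1}=ugU$, so all left cosets of $U$ within one double
coset $UgU$ are conjugate. Hence there are finitely many orbits. By
Lemma~\ref{lem:action}(ii) the action of $\Inn(G)$ is oligomorphic, and so is
that of the larger group $L$.

(iii) View $L$ as a closed subgroup of $\Sym(\Omega_\cP)$. Its normal subgroup
$\Inn(G)$ is oligomorphic, as just shown, and closed by
Theorem~\ref{th:closed}. Apply Lemma~\ref{lem:profinite}.
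\end{proof}

Since $G$ has a frame, $\Out(G)$ has an open profinite subgroup. This proves
Theorem~\ref{th:A}(c).

\section{A general criterion for smoothness}\label{s:criterion}

\subsection{A complete invariant}

Given a frame $\cP$ for $G$, let $\cE(G,\cP)$ be the structure on $\Omega_\cP$
that has, for each $n\geq1$, the $2n$-ary relation
\[
(A_1,\dots,A_n)\sim_n(B_1,\dots,B_n)\iff
\exists g\in G\ \forall i\leq n\ \ gA_i=B_i.
\]

\begin{proposition}\label{prop:invariant}
Let $\cP$ and $\cQ$ be frames for $G$ and $H$.
\begin{enumerate}[(i)]
\item An isomorphism $\Phi\colon G\to H$ with $\Phi(\cP)=\cQ$ induces an
isomorphism $\cE(G,\cP)\to\cE(H,\cQ)$.
\item If $\cE(G,\cP)$ and $\cE(H,\cQ)$ have the same theory, then $G\cong H$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) This holds because $\Phi(gA)=\Phi(g)\Phi(A)$.

(ii) By (i), $\Aut(G,\cP)$ acts on $\cE(G,\cP)$ by automorphisms, and by
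Theorem~\ref{th:frame}(ii) this action is oligomorphic. So the two structures
are isomorphic by Fact~\ref{fact}(ii). The group $\widehat G$ of
\eqref{eq:translation} is closed, which means that
\[
\widehat G=\{\sigma\in\Sym(\Omega_\cP):
\sigma\bar A\sim_n\bar A\text{ for all $n$ and all }\bar A\in\Omega_\cP^n\}.
\]
The same holds for $\widehat H$. Hence any isomorphism of the two structures
conjugates $\widehat G$ onto $\widehat H$, and
$G\cong\widehat G\cong\widehat H\cong H$.
\end{proof}

\subsection{Borelness}

The oligomorphic groups form a Borel subset of the Effros space of
$\Sym(\omega)$ \cite{NST}. Using Fact~\ref{fact}(iii), fix elements
$g_j=g_j(G)$ that are dense in $G$ and Borel in $G$. A \emph{word} is a fixed
finite product of the $g_j^{\pm1}$.

\begin{lemma}\label{lem:list}
The open subgroups of $G$ can be listed, with repetitions, as $U_c=U_c(G)$ for
$c$ in a fixed countable set, so that for each $c$ and each word $w$ the
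condition $w\in U_c$ is Borel in $G$.
\end{lemma}

\begin{proof}
Let $V_n=G_{(0,\dots,n-1)}$. For $c=(n,F)$, with $F\subseteq\omega$ finite and
nonempty, let $D_c=\bigcup_{j\in F}V_ng_jV_n$. These sets are clopen, and every
open subgroup is among them. By density,
\[
w\in D_c\iff\exists j\in F\ \exists k\ [\,g_k\in V_n\wedge
w^{-1}g_kg_j\in V_n\,],
\]
and $D_c$ is a subgroup iff
$\forall i,j\ [\,g_i,g_j\in D_c\to g_ig_j^{-1}\in D_c\,]$. Both conditions are
Borel. Put $U_c=D_c$ if $D_c$ is a subgroup, and $U_c=G$ otherwise.
\end{proof}

An inclusion between clopen subsets of $G$ can be tested on the $g_k$. Hence:
\begin{enumerate}
\item[($*$)] \emph{Any inclusion or equality between finite Boolean combinations
of sets $wU_cw'$, where $w,w'$ are words, is a Borel condition on $G$.}
\end{enumerate}
Also by density, the left cosets of $U_c$ are the sets $g_jU_c$, and its
conjugates are the groups $g_jU_cg_j^{-1}$.

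Let $\cV$ be a Borel class of oligomorphic groups, and suppose each $G\in\cV$ is
assigned a frame $\cP_G$. The assignment is \emph{Borel} if each set
$\{G\in\cV:U_c\in\cP_G\}$ is Borel. It is \emph{invariant} if
$\Phi(\cP_G)=\cP_H$ for every isomorphism $\Phi\colon G\to H$ between members
of $\cV$. The following is the criterion of \cite[Thm.~4.7]{NP} in this
language.

\begin{theorem}\label{th:criterion}
If a Borel class $\cV$ has a Borel, invariant assignment of frames, then the
conclusions of Theorem~\ref{th:B} hold for $\cV$.
\end{theorem}

\begin{proof}
Invariance gives $\Aut(G,\cP_G)=\Aut(G)$, so (b) is Theorem~\ref{th:frame}.

For (a), Proposition~\ref{prop:invariant} shows that $\Th(\cE(G,\cP_G))$ is a
complete invariant on $\cV$. It remains to see that it is Borel in $G$. Name the
element $g_jU_c$ of the structure by the pair $(j,c)$, where $U_c\in\cP_G$.
Equality of named elements is Borel by ($*$). So is $\bar A\sim_n\bar B$: the
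set of $g$ with $g\bar A=\bar B$ is open, so we may look for $g$ among the
$g_k$. Quantifiers over the structure become countable unions and intersections
over names. By induction, the truth of each formula at named elements is Borel
in $G$.
\end{proof}

\section{The two classes}\label{s:classes}

We now prove Theorem~\ref{th:B} by checking the hypothesis of
Theorem~\ref{th:criterion}.

\subsection{No algebraicity}

The group $G$ has \emph{no algebraicity} if, for every finite
$S\subseteq\omega$, each point outside $S$ has an infinite $G_{(S)}$-orbit.

\begin{proposition}[Rubin \cite{Rubin}]\label{prop:rubin}
If $G$ and $H$ have no algebraicity, then every isomorphism $\Phi\colon G\to H$
is conjugation by a permutation of $\omega$.
\end{proposition}

\begin{proof}
Take disjoint copies $X,Y$ of $\omega$. Let $G$ act on $X$ as given, and on $Y$
through $\Phi$. Neither action has algebraicity, and for each of them the point
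stabilisers form a subbasis.

\smallskip\noindent\textbf{Claim.} \emph{If $x\in X$ has an infinite orbit under
each of the open subgroups $W_1,\dots,W_n$, then it has an infinite orbit under
their intersection.}

\smallskip\noindent Choose finite sets $S_i\subseteq X$ with
$G_{(S_i)}\leq W_i$. Replacing $S_i$ by $uS_i$ for $u\in W_i$ preserves this
inclusion. As $W_ix$ is infinite, we can therefore assume $x\notin S_i$. Then
$x$ has an infinite orbit under
$G_{(S_1\cup\dots\cup S_n)}\leq\bigcap_iW_i$. This proves the claim.

\smallskip
For $z,w\in X\cup Y$, write $z\preceq w$ if the orbit $G_wz$ is finite. This
relation is $G$-invariant, and on each of $X$ and $Y$ it is equality. It is
transitive: if $z\preceq w\preceq v$, then $G_v\cap G_w$ has finite index in
$G_v$ and moves $z$ to only finitely many points.

Given $x\in X$, choose $y_1,\dots,y_n\in Y$ with $\bigcap_iG_{y_i}\leq G_x$. By
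the claim, $x\preceq y_i$ for some $i$. So there is a map $f\colon X\to Y$ with
$x\preceq f(x)$ for all $x$. By symmetry there is $f'\colon Y\to X$ with
$y\preceq f'(y)$ for all $y$. Transitivity gives $x\preceq f'f(x)$ and
$y\preceq ff'(y)$, so $f$ and $f'$ are mutually inverse. This holds for every
choice of $f$, so $f(x)$ is the only $y\in Y$ with $x\preceq y$. Hence $f$ is
$G$-equivariant, that is, $\Phi(g)=fgf^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B} for the first class]
The class is Borel: it is defined by the condition that for all finite $S$, all
$a\notin S$ and all $m$, some $g_j$ fixes $S$ pointwise and has $g_j(a)>m$.
Assign to $G$ the frame $\{G_a:a\in\omega\}$. This assignment is invariant by
Proposition~\ref{prop:rubin}. It is Borel because $U_c=G_a$ iff
$\forall j\ [\,g_j\in U_c\leftrightarrow g_j(a)=a\,]$.
\end{proof}

\subsection{Essential subgroups}

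\begin{definition}[{\cite[Section~5.2]{NP}}]
Let $U$ be an open subgroup of $G$. Its \emph{depth} is the least $r$ for which
there is a chain of subgroups $U=W_0<\dots<W_r=G$ that cannot be refined. It is
\emph{almost essential} if it has no proper open subgroup of finite index and
its conjugates form a subbasis. It is \emph{essential} if it is almost essential
and no almost essential subgroup has smaller depth.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{th:B} for the second class]
Let $\cP_G$ be the set of essential subgroups of $G$. Its definition refers only
to the topological group, so it is preserved by isomorphisms, and in particular
by conjugation. For $G$ in the class, $\cP_G$ is therefore a frame.

By ($*$), each of the following is a Borel condition on $G$.
\begin{itemize}
\item A subgroup $U_d\leq U_c$ has finite index in $U_c$:
$\exists m\ \ U_c\subseteq\bigcup_{j\leq m}g_jU_d$.
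\item The conjugates of $U_c$ form a subbasis:
$\forall d\ \exists m\ \ \bigcap_{j\leq m}g_jU_cg_j^{-1}\subseteq U_d$.
\item $U_c$ has depth at most $r$: this involves only inclusions among the $U_d$.
\item $U_c$ and $U_d$ are conjugate: $\exists j\ \ g_jU_cg_j^{-1}=U_d$.
\end{itemize}
Both ``$U_c$ is essential'' and membership in the class are obtained from these
conditions and inclusions by countable Boolean operations. So the class and the
assignment are Borel.
\end{proof}

\begin{remark}\label{rem:nonempty}
The second class is described in \cite{NP} by the words ``finitely many
essential subgroups up to conjugacy''. That there is at least one is used in
\cite[Lemma~5.13]{NP}, and is checked in the application
\cite[Cor.~5.16]{NP}. Allowing none would turn Theorem~\ref{th:B}(b) into the
assertion that $\Out(G)$ is profinite for \emph{every} oligomorphic $G$, which
\cite{NP} poses as an open question.

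To see this, let $E$ be an oligomorphic group with an infinite profinite
quotient \cite[Lemma~3.1]{EH}. Each open subgroup of the oligomorphic group
$K=G\times E$ has a proper open subgroup of finite index, so $K$ has no
essential subgroup. Suppose $\Out(K)$ is profinite, and let $\cP$ be a frame for
$K$. By Theorem~\ref{th:frame}(i), $\Aut(K,\cP)$ has finite index in $\Aut(K)$.
So $\bigcup_{\Phi\in\Aut(K)}\Phi(\cP)$ is a frame for $K$. Intersecting its
members with $G$ gives an $\Aut(G)$-invariant frame for $G$, and $\Out(G)$ is
profinite by Theorem~\ref{th:frame}(iii).
\end{remark}

\begin{thebibliography}{99}

\bibitem{AZ} G.~Ahlbrandt and M.~Ziegler, \emph{Quasi finitely axiomatizable
totally categorical theories}, Ann. Pure Appl. Logic 30 (1986), 63--82.

\bibitem{EH} D.~M. Evans and P.~R. Hewitt, \emph{Counterexamples to a conjecture
on relative categoricity}, Ann. Pure Appl. Logic 46 (1990), 201--209.

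\bibitem{FP} R.~Feller and M.~Pinsker, \emph{Decidability of interpretability},
arXiv:2602.02302.

\bibitem{Gao} S.~Gao, \emph{Invariant descriptive set theory}, CRC Press, 2009.

\bibitem{Hodges} W.~Hodges, \emph{Model theory}, Cambridge University Press,
1993.

\bibitem{Kechris} A.~S. Kechris, \emph{Classical descriptive set theory},
Springer, 1995.

\bibitem{KNT} A.~S. Kechris, A.~Nies and K.~Tent, \emph{The complexity of
topological group isomorphism}, J. Symb. Log. 83 (2018), 1190--1203.

\bibitem{NP} A.~Nies and G.~Paolini, \emph{Oligomorphic groups, their
automorphism groups, and the complexity of their isomorphism},
arXiv:2410.02248. Numbering follows the arXiv version.

\bibitem{NS} A.~Nies and P.~Schlicht, \emph{Automorphism groups of
non-Archimedean groups}, arXiv:2512.12589.

\bibitem{NST} A.~Nies, P.~Schlicht and K.~Tent, \emph{Coarse groups, and the
isomorphism problem for oligomorphic groups}, J. Math. Log. 22 (2022);
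arXiv:1903.08436.

\bibitem{Rubin} M.~Rubin, \emph{On the reconstruction of $\aleph_0$-categorical
structures from their automorphism groups}, Proc. London Math. Soc. (3) 69
(1994), 225--249.

\end{thebibliography}

\end{document}
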